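\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{{\bf m}}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F_k}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\sD}{\mathsf D}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Optimal smoothness for multilinear Dunkl multipliers]{Multilinear Multiplier Theorems with Optimal Smoothness in Dunkl Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every root system and every non-negative multiplicity function, we find the critical Sobolev smoothness for $m$-linear Dunkl multipliers on $L^{p_1}\times\cdots\times L^{p_m}$, including the quasi-Banach range and the weak type end-points. We also find the critical smoothness for the one and two-weight inequalities with reflection invariant multiple Muckenhoupt weights, and we show that the invariance of the weights cannot be dropped.
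\end{abstract}

\maketitle

\section{Introduction}

The operators of Dunkl \cite{Du} deform the directional derivatives on $\R^d$ by reflection terms attached to a root system $R$ and a multiplicity function $k\ge0$. They come with a measure $\mu_k$ of homogeneous dimension $d_k\ge d$ and with an analogue $\F$ of the Fourier transform, whose kernel is $E_k$. We ask how smooth $\m$ must be for the operator
$$\T_\m\vec f(x)=\int_{\R^{md}}\m(\xi_1,\dots,\xi_m)\prod_{l=1}^m\F f_l(\xi_l)E_k(ix,\xi_l)\,d\mu_k(\xi_l)$$
to be bounded. Smoothness is measured by H\"ormander's norm
$$\|\m\|_{(s)}=\sup_{j\in\mathbb Z}\|\m(2^j\cdot)\Psi\|_{H^s(\R^{md})}.$$
Here $H^s$ is the Euclidean Sobolev space and $\Psi\in C_c^\infty(\R^{md}\setminus\{0\})$ generates a dyadic partition of unity. Other cutoffs give equivalent norms. The norm $\|\m\|_{(L)}$ is finite under the Coifman--Meyer condition
\begin{equation}\label{CM}
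|\partial^\beta\m(\vec\xi\,)|\le C|\vec\xi\,|^{-|\beta|},\qquad|\beta|\le L.
\end{equation}

In the classical case $k=0$, Tomita \cite{To} showed that $s>md/2$ suffices in the Banach range. Minimal conditions of product type were found by Miyachi and Tomita \cite{MT}. The optimal range of $s$ for the norm above and for all exponents is due to Lee et al.\ \cite{Lee}. The natural weights for such operators are the multiple weights of Lerner et al.\ \cite{LOPTT}.

In Dunkl setting, Dziuba\'nski and Hejna \cite{DH1} proved the linear theorem for $s>d_k$. Chang, Li, Wen and Wu \cite{CLWW} recently lowered this to $s>d_k/2$. For $m=2$, Mukherjee and Parui \cite{MP} obtained one and two-weight inequalities for reflection invariant multiple weights, assuming \eqref{CM} with $L>2d+2\lfloor d_k\rfloor+4$. They asked whether fewer derivatives are enough. Bui and Mukherjee \cite{BM} then proved the unweighted bilinear estimate for $1<p_1,p_2,p<\infty$ and $s>d_k$. They do not treat $p\le1$ or weights.

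Our first aim is to find the critical smoothness for each tuple of exponents (Theorem \ref{A}). When the reflection group acts irreducibly, it is
$$\max\Big\{\frac{md}2,\ \ \frac{(m-1)d}2+d_k\sum_l\Big(\frac1{p_l}-\frac12\Big)_+,\ \ d_k\sum_l\Big(\frac12-\frac1{p_l}\Big)_+\Big\}.$$
In general it is the sum of these quantities over the irreducible components. If $k\not\equiv0$, it is strictly below the threshold of \cite{BM} at every exponent considered there. For $m=1$ it is strictly below that of \cite{CLWW} for every $1<p<\infty$.

Our second aim is to answer the question of \cite{MP} (Theorem \ref{B}). All the weighted inequalities of that paper hold, for every $m$, when $s$ exceeds
\begin{equation}\label{sstar}
s_*=md_k-\kappa,\qquad\text{where }\ \kappa=\frac12\min_{z\ne0}\sum_{\lambda\in R:\ \av{\lambda,z}\ne0}k(\lambda).
\end{equation}
The strong one-weight inequality holds for the whole class of weights if and only if $s\ge s_*$. For example, if $m=2$, $d=1$ and $k=1$, then \cite{MP} requires $13$ derivatives, and the correct number is $5$.

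Both results rely on a pointwise bound for $E_k$ from the preprint \cite{CLWW}. We combine it with the Brascamp--Lieb inequality to get a sharp estimate at one scale. The scales are then summed, with an arbitrarily small loss, by martingale inequalities. The principle that a one-scale estimate should suffice is known for linear Fourier multipliers; see Seeger \cite{Se}.

Section \ref{prel} collects the facts we need from Dunkl theory, and Section \ref{LP} contains square function estimates. Section \ref{weights} recalls the weighted theory of \cite{MP}. The main theorems are stated in Section \ref{main} and proved in Sections \ref{pfA} and \ref{pfB}. We write $A\lesssim B$ for $A\le CB$, where $C$ depends only on the fixed parameters, and $A\sim B$ for $A\lesssim B\lesssim A$.

\section{Preliminaries of Dunkl Theory}\label{prel}

We refer to \cite{Ro} for the basic theory. The roots are normalized by $|\lambda|^2=2$, the reflections $\sigma_\lambda$ generate the group $G$, and $d_G(x,y)=\min_{\sigma\in G}|\sigma x-y|$. A point is \emph{regular} if it is non-zero and orthogonal to no root. Put $\gamma_k=\sum_{\lambda\in R}k(\lambda)$, $d_k=d+\gamma_k$, and
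$$h_k(x)=\prod_{\lambda\in R}|\av{\lambda,x}|^{k(\lambda)},\qquad\Omega(x)=\prod_{\lambda\in R}(1+|\av{\lambda,x}|)^{k(\lambda)}.$$
The measure $d\mu_k=c_kh_k\,dx$ is normalized so that $\F f(\xi)=\int f(x)E_k(-ix,\xi)\,d\mu_k(x)$ is unitary on $L^2(d\mu_k)$. It satisfies
\begin{equation}\label{vol}
\mu_k(B(x,r))\sim r^d\prod_{\lambda\in R}(r+|\av{\lambda,x}|)^{k(\lambda)}.
\end{equation}
The kernel $E_k$ is symmetric, $E_k(0,y)=1$, $E_k(tx,y)=E_k(x,ty)$, and
\begin{equation}\label{ode}
\nabla_xE_k(x,y)=yE_k(x,y)-\sum_{\lambda\in R}\frac{k(\lambda)}2\,\lambda\,\frac{E_k(x,y)-E_k(x,\sigma_\lambda y)}{\av{\lambda,x}}.
\end{equation}

Norms of functions refer to $\mu_k$, and norms of symbols refer to Lebesgue measure. We write $\av f_{t,F}=(\mu_k(F)^{-1}\int_F|f|^td\mu_k)^{1/t}$, with the usual meaning for $t=\infty$. Within a statement, $Y^t$ means either $L^t$ throughout or $L^{t,\infty}$ throughout, and $Y^\infty=L^\infty$.

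For a rapidly decreasing symbol $a$ on $\R^{nd}$, the operator $\T_a$ has the kernel
$$K_a(x,\vec y\,)=\int a(\vec\xi\,)\prod_{l=1}^nE_k(ix,\xi_l)E_k(-iy_l,\xi_l)\,d\mu_k(\xi_l).$$
This is the linear kernel for the product root system on $\R^{nd}$, evaluated at $((x,\dots,x),\vec y\,)$. For $n=1$ we write $a(\sD)=\T_a$. Set
$$\rho=\max_ld_G(x,y_l),\qquad\bar\rho=\max_l|x-y_l|,\qquad\Pi=\prod_l(\Omega(x)\Omega(y_l))^{1/2}.$$
We use three known results.

\smallskip\noindent$\bullet$ \emph{Size of the Dunkl kernel} \cite[Proposition 1.2]{CLWW}. For all $x,\xi\in\R^d$,
\begin{equation}\label{E}
h_k(\xi)^{1/2}\,\Omega(x)^{1/2}\big(|E_k(ix,\xi)|+|\nabla_xE_k(ix,\xi)|\big)\lesssim(1+|\xi|)^{1+\gamma_k/2}.
\end{equation}
This is proved there for $\xi$ in an annulus, and the general case follows by scaling. Scaling also gives $h_k(x)h_k(\xi)|E_k(ix,\xi)|^2\lesssim1$.

\smallskip\noindent$\bullet$ \emph{Supports} \cite[Theorem 1.7]{DH1}. If $f\in L^2$ is supported in $B(0,r)$, then its Dunkl translate $\tau_xf(-\,\cdot)$ is supported in $\{d_G(x,\cdot)\le r\}$. We say that a Schwartz symbol has \emph{type} $r$ if its Euclidean Fourier transform is supported in the closed ball of radius $r$. With the Paley--Wiener theorem \cite{dJ} we get
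\begin{equation}\label{supp}
K_a(x,\vec y\,)=0\quad\text{if $a$ has type $r$ and $\rho>r$.}
\end{equation}
Also, let $f,g$ be Schwartz functions with $\F f$ supported in $\{r_1\le|\xi|\le r_2\}$ and $\F g$ supported in $B(0,r)$. Then $\F(fg)=\F f*_k\F g$ is supported in $\{r_1-r\le|\xi|\le r_2+r\}$.

\smallskip\noindent$\bullet$ \emph{Decay} \cite[(4.30), (4.31)]{DH2}. If $L\ge1$ and $a$ is supported in a fixed ball, then
\begin{equation}\label{DH}
|K_a(x,\vec y\,)|\lesssim\|a\|_{C^L}\,\Pi^{-1}(1+\bar\rho)^{-1}(1+\rho)^{1-L}.
\end{equation}
Moving $\vec y$ by a distance $h\le1$ changes $K_a$ by at most $Ch$ times the right side.

\smallskip
We fix a radial $\varphi\in C_c^\infty(B(0,2))$ with $0\le\varphi\le1$ and $\varphi=1$ on $B(0,1)$. Put $\psi=\varphi-\varphi(2\,\cdot)$, $\Delta_j=\psi(2^{-j}\sD)$ and $\Psi(\vec\xi\,)=\prod\varphi(\xi_l)-\prod\varphi(2\xi_l)$. We also fix a real Schwartz function $\chi$ on $\R^d$ of type $1$ which is positive on $\{|\xi|\le5\}$.

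\section{Littlewood--Paley Type Theorems and Martingale Inequalities}\label{LP}

Choose linear coordinates in which a closed Weyl chamber is a product of half-lines and lines. Let $\D_j$ consist of the $G$-orbits of the dyadic cubes of side $2^{-j}$ in this chamber. We call these orbits \emph{cubes}. Up to null sets, the $\D_j$ are nested partitions of $\R^d$, and $\mu_k(I)\sim\mu_k(B(x,2^{-j}))$ for $x\in I\in\D_j$. Let $I^*$ be the union of the cubes of $\D_j$ at $d_G$-distance at most $2^{1-j}$ from $I$. Define
$$[f]_j=\sum_{I\in\D_j}\|f\|_{L^\infty(I)}1_I.$$

Let $\M$ be the maximal operator over orbits of balls, and $\M_\eta f=(\M|f|^\eta)^{1/\eta}$. By the Fefferman--Stein inequality \cite[Theorem 1.2]{GLY} and real interpolation, $\M_\eta$ is bounded on $Y^t(\ell^q)$ if $0<\eta<\min(t,q)$ and $t<\infty$. In particular, if $c_I\ge0$, $F_I\subset I$ and $\mu_k(F_I)\ge\mu_k(I)/2$, then
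\begin{equation}\label{FS}
\Big\|\sum_Ic_I1_{I^*}\Big\|_{Y^t}\lesssim\Big\|\sum_Ic_I1_{F_I}\Big\|_{Y^t},\qquad0<t<\infty.
\end{equation}
For $a$ supported in a fixed ball and $L=L(\eta)$ large, \eqref{DH} gives
\begin{equation}\label{max}
[a(2^{-j}\sD)f]_j\lesssim\|a\|_{C^L}\min\{\M f,\ \M_\eta[f]_j\}.
\end{equation}
For the second bound one uses $\|f\|_{L^\infty(I)}\lesssim(1+2^jd_G(x,I))^{d_k/\eta}\M_\eta[f]_j(x)$, $I\in\D_j$.

\begin{lem}\label{square}
The operator $f\mapsto(\sum_j[\Delta_jf]_j^2)^{1/2}$ is bounded on $L^t$ for $1<t<\infty$ and is of weak type $(1,1)$. Moreover, for $2\le q<\infty$ and $Q\in\D_{j_0}$,
\begin{equation}\label{Carl}
\sum_{j\ge j_0}\int_{Q^*}[\Delta_jf]_j^q\,d\mu_k\lesssim\|f\|_\infty^q\,\mu_k(Q).
\end{equation}
\end{lem}

\begin{proof}
Let $\tilde\psi\in C_c^\infty(\R^d\setminus\{0\})$ equal $1$ on the support of $\psi$. By \eqref{max}, $[\Delta_jf]_j\lesssim\M(\tilde\psi(2^{-j}\sD)f)$. The square function built from $\tilde\psi$ is bounded on $L^t$ \cite[Theorem 3.1]{MP}, so the Fefferman--Stein inequality gives the $L^t$ bound.

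If $K_j$ is the kernel of $\Delta_j$ and $h=|y-y'|$, then \eqref{DH} and its Lipschitz version yield
$$\sum_j\int_{d_G(\cdot,y)>2h}[K_j(\cdot,y)-K_j(\cdot,y')]_j\,d\mu_k\lesssim\sum_j\min\{2^jh,(2^jh)^{-1}\}\lesssim1.$$
The weak type follows from the Calder\'on--Zygmund decomposition, with the exceptional set replaced by its orbit as in \cite{AS}.

Since $[\Delta_jf]_j\lesssim\|f\|_\infty$, it suffices to prove \eqref{Carl} for $q=2$. Apply the $L^2$ bound to the part of $f$ within $d_G$-distance $2^{-j_0}$ of $Q^*$. By \eqref{DH}, the other part contributes $O(2^{j_0-j}\|f\|_\infty)$ to $[\Delta_jf]_j$ on $Q^*$.
\end{proof}

\begin{lem}\label{annuli}
Let $u_j$ be finitely many Schwartz functions with $\F u_j$ supported in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$. Then $\|\sum u_j\|_{L^t}\lesssim\|(\sum[u_j]_j^2)^{1/2}\|_{L^t}$ for $0<t<\infty$. The same holds in $L^{t,\infty}$ for $0<t<2$.
\end{lem}

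\begin{proof}
For $L^t$ with $t>1$, use duality and \cite[Theorem 3.1]{MP}. Now let $t<2$. The function $\theta(\xi)=|\xi|^2\chi(\xi)$ has type $1$. We can write $u_j=\theta(2^{-j}\sD)v_j$, where $v_j=a(2^{-j}\sD)u_j$ for a fixed $a\in C_c^\infty$. By \eqref{max}, the function $S=(\sum[v_j]_j^2)^{1/2}$ satisfies $\|S\|_{Y^t}\lesssim\|(\sum[u_j]_j^2)^{1/2}\|_{Y^t}$.

For $\tau>0$ let $A_j=\{\sum_{j'\le j}[v_{j'}]_{j'}^2\le\tau^2\}$, a union of cubes of $\D_j$. By the Plancherel formula,
$$\Big\|\sum_j\theta(2^{-j}\sD)(1_{A_j}v_j)\Big\|_2^2\lesssim\sum_j\|1_{A_j}v_j\|_2^2\le\int\min(S,\tau)^2d\mu_k.$$
By \eqref{supp}, the rest of $\sum u_j$ is supported in the union of the sets $I^*$ with $I\subset\{S>\tau\}$. This union has measure $\lesssim\mu_k(S>\tau)$. Hence $\mu_k(|\sum u_j|>\tau)\lesssim\tau^{-2}\int\min(S,\tau)^2d\mu_k$, which gives both estimates for $t<2$.
\end{proof}

Now let $N=2^M$, and let $j$ run through a finite arithmetic progression of difference $M$. A sequence $z=(z_j)$ of non-negative functions is \emph{adapted} if $z_j$ is constant on the cubes of $\D_j$. Let $\mathbb E_j$ denote $\mu_k$-averaging over the cubes of $\D_{j-M}$, and put
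$$S_qz=\Big(\sum_jz_j^q\Big)^{1/q},\qquad W_qz=\Big(\sum_j\mathbb E_j(z_j^q)\Big)^{1/q}.$$
By \eqref{vol},
\begin{equation}\label{small}
\mu_k(I)\gtrsim N^{-d_k}\mu_k(Q)\quad\text{if }Q\in\D_{j-M},\ I\in\D_j,\ I\subset Q^*.
\end{equation}
The next lemma is a form of inequalities of Burkholder \cite{Bu} and Davis \cite{Da}. We include the proof because we also need the weak spaces.

\begin{lem}\label{mart}
Let $z$ be adapted and $0<t,q,\tilde q<\infty$. The following hold uniformly in $M$.
\begin{enumerate}[label=(\alph*)]
\item If $q<t$, then $\|W_qz\|_{Y^t}\lesssim\|S_qz\|_{Y^t}$.
\item There are unions $\Sigma_j$ of cubes of $\D_j$ such that $z_j'=1_{\Sigma_j}z_j$ and $z_j''=z_j-z_j'$ satisfy $\|W_2z'\|_{Y^t}+\|W_qz''\|_{Y^t}\lesssim\|S_2z\|_{Y^t}$ for $q<t$.
\item If $\eta>0$ and $1/\tilde q<1/t+\eta$, then $\|S_qz\|_{Y^t}\lesssim\|W_qz\|_{Y^t}+N^{\eta d_k}\|W_{\tilde q}z\|_{Y^t}$.
\end{enumerate}
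\end{lem}

\begin{proof}
Part (a) is the dual of Doob's maximal inequality in $L^{t/q}$, together with real interpolation.

For the other parts we may restrict to finitely many cubes of the coarsest generation, so that all norms are finite. For an adapted sequence $(x_j)$, let $X_j$ and $Z_j$ be the partial sums of $x_j$ and of $\mathbb E_jx_j$, and let $X$ and $Z$ be the full sums. If each $A_j$ is a union of cubes of $\D_{j-M}$, then $\sum1_{A_j}x_j$ and $\sum1_{A_j}\mathbb E_jx_j$ have the same integral. Let $\tau>0$ and $0<\delta<1$. The choices $A_j=\{Z_j\le\tau\}$ and $A_j=\{X_{j-M}>\tau,\ Z_j\le\delta\tau\}$ give, by Chebyshev's inequality,
\begin{gather}
\mu_k(X>\tau)\le\mu_k(Z>\tau)+\tau^{-1}\int\min(Z,\tau)\,d\mu_k,\label{d1}\\
\mu_k\big(X>3\tau,\ Z+\sup\nolimits_jx_j\le\delta\tau\big)\le\delta\,\mu_k(X>\tau).\label{d2}
\end{gather}

For (b), put $\Lambda_j=\sum_{j'\le j}z_{j'}^2$ and $\Sigma_j=\{z_j^2\le\Lambda_{j-M}\}$. Where $z_j''\ne0$ we have $\Lambda_j>2\Lambda_{j-M}$. So $S_qz''\lesssim S_2z$ pointwise, and (a) applies to $z''$. Next take $x_j=(z_j')^2$ and $A_j=\{Z_j>\tau,\ \Lambda_{j-M}\le\delta\tau\}$. Then $\sum1_{A_j}x_j\le2\delta\tau1_{\{Z>\tau\}}$, so
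$$\mu_k\big(Z>2\tau,\ (S_2z)^2\le\delta\tau\big)\le2\delta\,\mu_k(Z>\tau).$$
For small $\delta$ this good-$\lambda$ inequality gives the bound for $W_2z'=Z^{1/2}$.

For (c), \eqref{d2} with $x_j=z_j^q$ gives $\|S_qz\|_{Y^t}\lesssim\|W_qz\|_{Y^t}+\|\sup_jz_j\|_{Y^t}$. Choose a finite $r>t$ with $0\le1/\tilde q-1/r\le\eta$. By \eqref{d1} with $x_j=z_j^r$, we have $\|\sup_jz_j\|_{Y^t}\le\|S_rz\|_{Y^t}\lesssim\|W_rz\|_{Y^t}$. Finally, \eqref{small} gives $W_rz\lesssim N^{\eta d_k}W_{\tilde q}z$ pointwise.
\end{proof}

\section{Muckenhoupt Weights and Singular Integrals}\label{weights}

Let $\vec P=(p_1,\dots,p_m)$ with $1\le p_l<\infty$, and $1/p=\sum1/p_l$. We write $A_1^k$ and $A_\infty^k$ for the Muckenhoupt classes defined by $\mu_k$ and Euclidean balls $B$. The pair $(v,\vec w)$ belongs to $A^k_{\vec P}$ if
\begin{equation}\label{AP}
\sup_B\,\av{v^{1/p}}_{p,B}\prod_{l=1}^m\av{w_l^{-1/p_l}}_{p_l',B}<\infty.
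\end{equation}
If this holds for $v=v_{\vec w}:=\prod w_l^{p/p_l}$, we write $\vec w\in A^k_{\vec P}$.

\begin{defn}
A pair $(v,\vec w)$ of $G$-invariant weights is \emph{admissible} in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $\vec w\in A^k_{\vec P}$ and $v=v_{\vec w}$;
\item some $p_l=1$, $v\in A^k_\infty$ and $(v,\vec w)\in A^k_{\vec P}$;
\item all $p_l>1$, $v\in A_\infty^k$, and \eqref{AP} holds with each $p_l'$ replaced by $tp_l'$ for some $t>1$.
\end{enumerate}
\end{defn}

From now on, $Y^t=L^t$ if all $p_l>1$, and $Y^t=L^{t,\infty}$ otherwise.

\begin{thm}[{\cite[Theorems 5.2 and 5.3]{MP}}]\label{CZ}
Let $\T:L^2\times\dots\times L^2\to L^{2/m}$ be $m$-linear, with norm at most $A$. Suppose that $\T\vec f(x)$ is given by a kernel $K$ when $f_l\in C_c^\infty$ and $x\notin\bigcap\operatorname{supp}f_l$. Suppose that for some $0<\epsilon\le1$,
$$|K(x,\vec y\,)|\le A\,\mu_k(B(x,\rho))^{-m}(\rho/\bar\rho)^\epsilon,$$
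and that moving one of $x,y_1,\dots,y_m$ by $h\le\rho/2$ changes $K$ by at most $A\,\mu_k(B(x,\rho))^{-m}(h/\bar\rho)^\epsilon$. Then, for every admissible pair,
$$\|\T\vec f\|_{Y^p(v\,d\mu_k)}\lesssim A\prod_l\|f_l\|_{L^{p_l}(w_l\,d\mu_k)}.$$
\end{thm}

As in \cite{LOPTT}, the strong one-weight estimate for bounded, compactly supported $f_l$ does not use local integrability of the individual $w_l$. It uses only that of $v_{\vec w}$ and $w_l^{1-p_l'}$.

\section{Statements of Main Theorems}\label{main}

\subsection{Unweighted inequalities}
Write $\R^d$ as an orthogonal sum of irreducible $G$-invariant subspaces $V_c$. The subspace fixed by $G$ is thus split into lines. Every root lies in one of the $V_c$. Put
$$e_c=\dim V_c,\qquad D_c=e_c+\sum_{\lambda\in R\cap V_c}k(\lambda),$$
so that $\sum e_c=d$ and $\sum D_c=d_k$. For a tuple $\vec q\in(0,\infty]^n$ of any length $n$, define
$$a_+(\vec q\,)=\sum_l\Big(\frac12-\frac1{q_l}\Big)_+,\qquad a_-(\vec q\,)=\sum_l\Big(\frac1{q_l}-\frac12\Big)_+,$$
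$$s(\vec q\,)=\sum_c\max\Big\{\frac{ne_c}2,\ \ \frac{(n-1)e_c}2+a_-(\vec q\,)D_c,\ \ a_+(\vec q\,)D_c\Big\}.$$

\begin{thm}\label{A}
Let $m\ge1$, $1\le p_1,\dots,p_m\le\infty$ and $1/p=\sum1/p_l>0$.
\begin{enumerate}[label=(\roman*)]
\item If $s>s(\vec P)$, then for all Schwartz functions $f_l$,
$$\|\T_\m\vec f\|_{Y^p(d\mu_k)}\le C\|\m\|_{(s)}\prod_{l=1}^m\|f_l\|_{L^{p_l}(d\mu_k)}.$$
\item If $0\le s<s(\vec P)$, then no such constant $C$ exists. This remains true with $L^{p,\infty}$ on the left and for smooth $\m$ supported in a fixed annulus.
\end{enumerate}
\end{thm}

For $k=0$ this is the threshold of \cite{Lee}. If $m=2$ and $1<p_1,p_2,p<\infty$, then $a_+<1$ and $a_-<1/2$, so $s(\vec P)<d_k$ unless $k\equiv0$. For $L^2\times L^2\to L^1$ the condition is $s>d$, whatever $k$ is.

\subsection{Weighted inequalities}
Recall the number $s_*$ from \eqref{sstar}.

\begin{thm}\label{B}
Let $m\ge1$, $1\le p_1,\dots,p_m<\infty$ and $1/p=\sum1/p_l$.
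\begin{enumerate}[label=(\roman*)]
\item If $s>s_*$, then for every admissible pair $(v,\vec w)$,
\begin{equation}\label{W}
\|\T_\m\vec f\|_{Y^p(v\,d\mu_k)}\le C\|\m\|_{(s)}\prod_{l=1}^m\|f_l\|_{L^{p_l}(w_l\,d\mu_k)}.
\end{equation}
\item If all $p_l>1$, $\vec w\in A^k_{\vec P}$ is $G$-invariant and $v=v_{\vec w}$, then \eqref{W} also holds for $s=s_*$.
\item If $0\le s<s_*$, then \eqref{W} fails for some $G$-invariant $\vec w\in A^k_{\vec P}$ and $v=v_{\vec w}$, even with $L^{p,\infty}$ on the left. If $s=L$ is an integer, it fails even when $\|\m\|_{(L)}$ is replaced by the best constant in \eqref{CM}.
\end{enumerate}
\end{thm}

Thus the least $L$ in the strong one-weight theorem of \cite{MP} is $\lceil2d_k-\kappa\rceil$. No amount of smoothness allows general weights:

\begin{thm}\label{C}
Let $k\not\equiv0$ and $md\ge2$, and let $\vec P$ be as in Theorem \ref{B}. There are a Schwartz function $\m$ and a non-invariant $\vec w\in A^k_{\vec P}$ such that $\T_\m$ is unbounded from $\prod L^{p_l}(w_l\,d\mu_k)$ to $L^{p,\infty}(v_{\vec w}\,d\mu_k)$.
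\end{thm}

\begin{rem}
We do not decide the borderline case $s=s(\vec P)$ of Theorem \ref{A}. The case $s=s_*$ of Theorem \ref{B} is settled only for the inequalities in (ii).
\end{rem}

\section{Proofs of the Unweighted Inequalities}\label{pfA}

In the upper estimates, $N=2^M\ge8m$, and $A\lessapprox B$ means $A\le CM^CB$. Let $\Gamma$ be the non-increasing step function on $[0,d]$ that takes the value $D_c/e_c$ on an interval of length $e_c$, for each $c$. Then
\begin{equation}\label{sint}
s(\vec q\,)=\int_0^d\max\Big\{\frac n2,\ \frac{n-1}2+a_-\Gamma(u),\ a_+\Gamma(u)\Big\}\,du.
\end{equation}
We first bound from below the measure of a given number of unit cubes.

\begin{lem}\label{BL}
Let $Q\in\D_{-M}$ and $0\le t\le d$. If $F\subset Q^*$ is a union of at least $N^{d-t}$ cubes of $\D_0$, then $\mu_k(Q)/\mu_k(F)\lessapprox N^{\int_0^t\Gamma}$.
\end{lem}

\begin{proof}
Fix $x_0\in Q$. Let $B=\prod B_c$ be centred at $x_0$, where the $B_c\subset V_c$ are balls of radius $CN$, so large that the orbit of $B$ contains $Q^*$. Put $g_c=D_c-e_c$ and
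$$\omega_c(x)=\prod_{\lambda\in R\cap V_c}\Big(\frac{N+|\av{\lambda,x_0}|}{1+|\av{\lambda,x}|}\Big)^{k(\lambda)},\qquad\omega=\prod_c\omega_c.$$
In this proof, integrals over $B_c$ and $B$ refer to normalized Lebesgue measure. By \eqref{vol},
$$\int_{F\cap B}1\gtrsim N^{-t},\qquad\int_{F\cap B}\omega^{-1}\lesssim\frac{\mu_k(F)}{\mu_k(Q)},\qquad\omega_c\lesssim N^{g_c}\ \text{ on }B_c.$$

Suppose $g_c>0$. For $\lambda\in R\cap V_c$ put $u_\lambda=\lambda/|\lambda|$ and $c_\lambda=k(\lambda)e_c/g_c$. The symmetric operator $\sum c_\lambda u_\lambda\otimes u_\lambda$ on $V_c$ commutes with $G$ and has trace $e_c$. By irreducibility it is the identity. Under this condition, the geometric Brascamp--Lieb inequality \cite{Ba} states that
$$\int_{V_c}\prod_\lambda\phi_\lambda(\av{u_\lambda,x})^{c_\lambda}dx\le\prod_\lambda\Big(\int_\R\phi_\lambda\Big)^{c_\lambda}\qquad(\phi_\lambda\ge0).$$
Each fraction in $\omega_c$, as a function of $\av{u_\lambda,x}$, has integral $O(N\log N)$ over the projection of $B_c$. Hence $\int_{B_c}\omega_c^{e_c/g_c}\lessapprox1$. We use H\"older's inequality for smaller powers and the pointwise bound for larger ones. This gives
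$$\int_B\omega^a\lessapprox N^{\sum_c(ag_c-e_c)_+}\qquad\text{for each fixed }a>0.$$

Let $b=\Gamma(t)$, which is one of finitely many numbers. If $b>1$, then H\"older's inequality gives
$$N^{-bt}\lesssim\Big(\int_{F\cap B}\omega^{-1}\Big)\Big(\int_B\omega^{1/(b-1)}\Big)^{b-1}\lessapprox\frac{\mu_k(F)}{\mu_k(Q)}\,N^{\sum_c(D_c-be_c)_+}.$$
If $b=1$, the same conclusion follows from $\omega\lesssim N^{\gamma_k}$. Finally,
$$bt+\sum_c(D_c-be_c)_+=bt+\int_0^d(\Gamma-b)_+=\int_0^t\Gamma.$$
This proves the lemma.
\end{proof}

\begin{prop}\label{single}
Let $1\le n\le m$, $\vec q\in(0,\infty)^n$ and $1/q=\sum1/q_l$. Let $b$ be a symbol of type $N$ on $\R^{nd}$ with $\|b\|_2\le1$, and let $T$ have the symbol $b(2^{-j}\vec\xi\,)\prod\chi(2^{-j}\xi_l)^2$. Then, for bounded $g_l$ and $Q\in\D_{j-M}$,
$$\av{[T\vec g\,]_j}_{q,Q}\lessapprox N^{s(\vec q\,)}\prod_{l=1}^n\av{[g_l]_j}_{q_l,Q^*}.$$
\end{prop}

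\begin{proof}
By dilation we take $j=0$. By \eqref{supp} we may assume that each $g_l$ is supported in $Q^*$.

\smallskip\noindent\underline{Reduction to sets.}
Let $F_0\subset Q$ and $F_1,\dots,F_n\subset Q^*$ be unions of $\nu_0,\dots,\nu_n\ge1$ cubes of $\D_0$, and put $\theta_l=\mu_k(F_l)/\mu_k(Q)$. It suffices to prove that
\begin{equation}\label{rw}
\tau\,\theta_0^{1/q}\lessapprox N^{s(\vec q\,)}\prod_{l=1}^n\theta_l^{1/q_l}\quad\text{if }|g_l|\le1_{F_l}\text{ and }[T\vec g\,]_0\ge\tau\text{ on }F_0.
\end{equation}
Indeed, if $\av{[g_l]_0}_{q_l,Q^*}=1$, then $[g_l]_0\lesssim N^{d_k/q_l}$ by \eqref{small}. So $g_l$ splits into the part where $[g_l]_0\le1$ and $O(M)$ parts on which $[g_l]_0$ is constant up to a factor $2$. For the same reason, the normalized $L^q$ and $L^{q,\infty}$ norms of $[T\vec g\,]_0$ on $Q$ differ by a factor $O(M^{1/q})$.

\smallskip\noindent\underline{Two $L^2$ estimates.}
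These are close to \cite[Propositions 3.1 and 3.6]{BM}. By \eqref{E},
\begin{equation}\label{chiE}
|\chi(\xi)E_k(\pm ix,\xi)|\,h_k(\xi)^{1/2}\lesssim\mu_k(I)^{-1/2},\qquad x\in I\in\D_0.
\end{equation}
The Cauchy--Schwarz inequality and the Plancherel formula therefore give
\begin{equation}\label{e0}
\mu_k(I)^{n/2}\|T\vec g\,\|_{L^\infty(I)}\lesssim\prod_{l=1}^n\mu_k(F_l)^{1/2}.
\end{equation}

Next, for $\xi'=(\xi_2,\dots,\xi_n)$, let $\phi_{\xi'}=\F^{-1}\big(b(\cdot,\xi')\chi\F g_1\big)$. By \eqref{chiE},
$$|\chi\F g_1|h_k^{1/2}\lesssim\sum_{I\subset F_1}\mu_k(I)^{1/2}\le(\nu_1\mu_k(F_1))^{1/2},$$
and so $\|\phi_{\xi'}\|_2\lesssim(\nu_1\mu_k(F_1))^{1/2}\|b(\cdot,\xi')\|_2$. Also $[\chi(\sD)\phi]_0\lesssim\M\phi$, by \eqref{E} and \eqref{supp}. Using \eqref{chiE} in the variables $\xi'$, we get for $x\in I$
$$\mu_k(I)^{(n-1)/2}[T\vec g\,]_0(x)\lesssim\int\M\phi_{\xi'}(x)\prod_{l\ge2}|\F g_l(\xi_l)|h_k(\xi_l)^{1/2}\,d\xi'.$$
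Take $L^2(d\mu_k)$ norms, and apply the Minkowski and Cauchy--Schwarz inequalities:
\begin{equation}\label{e1}
\Big(\sum_{I\in\D_0}\mu_k(I)^n\|T\vec g\,\|_{L^\infty(I)}^2\Big)^{1/2}\lesssim\nu_1^{1/2}\prod_{l=1}^n\mu_k(F_l)^{1/2}.
\end{equation}
By symmetry, $\nu_1$ may be replaced by any $\nu_l$ with $l\ge1$. If the sum is restricted to $I\subset F_0$, then by \eqref{e0} it may also be replaced by $\nu_0$.

\smallskip\noindent\underline{Proof of the inequality \eqref{rw}.}
By Jensen's inequality, $\sum_{I\subset F_0}\mu_k(I)^n\ge\nu_0^{1-n}\mu_k(F_0)^n$. Since $n/2-1/q=a_+-a_-$, we obtain from \eqref{e1}
$$\tau\,\theta_0^{1/q}\prod_{l=1}^n\theta_l^{-1/q_l}\lesssim\nu_0^{(n-1)/2}\Big(\min_{0\le l\le n}\nu_l\Big)^{1/2}\,\theta_0^{\,a_--a_+}\prod_{l=1}^n\theta_l^{1/2-1/q_l}.$$
Define $0\le t_0\le t\le d$ by $N^{d-t_0}=\min(\nu_0,N^d)$ and $N^{d-t}=\min(\nu_0,\dots,\nu_n,N^d)$. Note that $\nu_l\lesssim N^d$. We use $\theta_l\lesssim1$ for the positive powers and Lemma \ref{BL} for the negative ones. The right side is then $\lessapprox N^e$, where
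\begin{align*}
e&=\frac{n-1}2(d-t_0)+\frac{d-t}2+(a_+-a_-)_+\int_0^{t_0}\Gamma+a_-\int_0^t\Gamma\\
&=\int_0^{t_0}\max(a_+,a_-)\,\Gamma+\int_{t_0}^t\Big(\frac{n-1}2+a_-\Gamma\Big)+\int_t^d\frac n2.
\end{align*}
By \eqref{sint}, $e\le s(\vec q\,)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} (i)]
Let $\|\m\|_{(s)}=\|f_l\|_{p_l}=1$. Since $s>md/2$, the symbol $\m$ is bounded.

\smallskip\noindent\underline{Decomposition of the symbol.}
Let $\tilde\Psi$ be smooth, supported in $\{1/4\le\max|\xi_l|\le4\}$, and equal to $1$ on the support of $\Psi$. The Euclidean Littlewood--Paley decomposition of $\m(2^j\cdot)\tilde\Psi\prod\chi(\xi_l)^{-2}$ gives symbols $b_{j,M}$ of type $N=2^M\ge8m$, with $\|b_{j,M}\|_2\lesssim N^{-s}$, such that
\begin{equation}\label{dec}
\m=\sum_M\m^M,\qquad\m^M(\vec\xi\,)=\sum_j(b_{j,M}\Psi)(2^{-j}\vec\xi\,)\prod_l\chi(2^{-j}\xi_l)^2.
\end{equation}
By Fatou's lemma we may restrict $j$ to a finite interval. Fix $M$. At the cost of a power of $M$, we also restrict $j$ to one residue class modulo $M$.

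We have $\varphi=\varphi(N\cdot)+\sum_{r=0}^{M-1}\psi(2^r\cdot)$. Therefore $\Psi$ is a sum of at most $(M+1)^m$ products
$$\prod_{l\in H}\psi(2^{r_l}\xi_l)\prod_{l\notin H}\varphi(N\xi_l),\qquad H\ne\emptyset,\quad0\le r_l<M,\quad\min_{l\in H}r_l=0.$$
Fix one of them, put $n=|H|$, and write $\vec\xi=(\xi_H,\xi'')$. We expand
$$b_{j,M}(\xi_H,\xi'')=\sum_\beta\frac{(N\xi'')^\beta}{\beta!}\,b_j^\beta(\xi_H),\qquad b_j^\beta=N^{-|\beta|}\partial_{\xi''}^\beta b_{j,M}(\cdot,0).$$
Each $b_j^\beta$ has type $N$. The Cauchy--Schwarz inequality on the Euclidean Fourier side gives $\|b_j^\beta\|_2\lesssim N^{(m-n)d/2-s}$, uniformly in $\beta$. The functions $\xi^{\beta_l}\varphi(\xi)\chi(\xi/N)^2$ have $C^L$ norms at most $C^{1+|\beta|}$. So the factor $1/\beta!$ makes the sum over $\beta$ converge, also in a quasi-norm.

We are thus reduced to the functions
$$u_j=T_j\big((\Delta_{j-r_l}f_l)_{l\in H}\big)\prod_{l\notin H}\varphi_l(2^{M-j}\sD)f_l.$$
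Here $T_j$ is as in Proposition \ref{single} at scale $j$, and $\varphi_l\in C_c^\infty(B(0,2))$ has $\|\varphi_l\|_{C^L}\le1$ for a large fixed $L$. It suffices to bound $\|\sum u_j\|_{Y^p}$ by $C_\epsilon N^{s(\vec P)-(m-n)d/2+\epsilon}$ for every $\epsilon>0$, because the series in $M$ then converges geometrically.

Put $U_j=[u_j]_j$. If $n\ge2$, then $|\sum u_j|\le S_{2/n}U$. If $n=1$, then $\F u_j$ is supported in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$, since $N\ge8m$, and Lemma \ref{annuli} applies. (Weak norms occur only when $p\le1$.) So it remains to prove
\begin{equation}\label{goal}
\|S_{2/n}U\|_{Y^p}\lesssim N^{s(\vec P)-(m-n)d/2+\epsilon}.
\end{equation}

\smallskip\noindent\underline{Estimate of $W_qU$.}
Define $\bar P=(\bar p_l)$ by $1/\bar p_l=1/p_l+\eta$, and put $1/\bar p=1/p+m\eta$. Here $\eta>0$ is so small that $\bar p_l>2$ whenever $p_l>2$.

For $l\in H$, the sequence $z^l_j=[\Delta_{j-r_l}f_l]_j$ is adapted, and $z_j^l\le[\Delta_{j-r_l}f_l]_{j-r_l}$. If $p_l\le2$, we split $\Delta_{j-r_l}f_l$ into its parts on and off the set $\Sigma_j$ that Lemma \ref{mart}(b) assigns to $z^l$. By multilinearity it suffices to prove \eqref{goal} with one of the two parts chosen for each such $l$. We keep the notation $z^l$ and $U$ after this choice. Call $\vec q=(q_l)_{l\in H}$ \emph{allowed} if
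\begin{itemize}
\item $q_l=2$ when $p_l\le2$ and the first part was chosen;
\item $q_l=\bar p_l$ when $p_l\le2$ and the second part was chosen;
\item $2\le q_l\le\bar p_l$ when $p_l>2$.
\end{itemize}
We claim that for allowed $\vec q$ and $1/q=\sum_{l\in H}1/q_l$,
\begin{equation}\label{Wq}
\|W_qU\|_{Y^p}\lessapprox N^{s(\vec q\,)}.
\end{equation}

For $Q\in\D_{j-M}$, put $c_Q^l=\av{z_j^l}_{q_l,Q^*}$ if $l\in H$, and $c_Q^l=\|\varphi_l(2^{M-j}\sD)f_l\|_{L^\infty(Q)}$ if $l\notin H$. Proposition \ref{single} gives
$$\av{U_j}_{q,Q}\lessapprox N^{s(\vec q\,)}\prod_{l=1}^mc_Q^l.$$
For $l\notin H$ we have $c_Q^l\lesssim\M f_l$ on $Q$, by \eqref{max}. For $l\in H$ we now find sets $F_Q^l\subset Q$ with $\mu_k(Q\setminus F_Q^l)\le\mu_k(Q)/2m$ such that
$$G_l=\Big(\sum_Q(c_Q^l)^{q_l}1_{F_Q^l}\Big)^{1/q_l}\quad\text{satisfies}\quad\|G_l\|_{Y^{p_l}}\lesssim1.$$
If $p_l<\infty$, take $F_Q^l=Q$. Then $G_l^{q_l}\lesssim\sum_Q\av{z_j^l}_{q_l,Q}^{q_l}1_{Q^*}$. By \eqref{FS}, Lemma \ref{mart}(a),(b) and Lemma \ref{square}, we get $\|G_l\|_{Y^{p_l}}\lesssim\|W_{q_l}z^l\|_{Y^{p_l}}\lesssim1$.

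If $p_l=\infty$, then by \eqref{Carl} the function $\sum_{Q'\subset Q}(c_{Q'}^l)^{q_l}1_{Q'}$ has average at most a constant $C_1$ on $Q$. Let $F_Q^l$ be the subset of $Q$ where it is at most $2mC_1$. Looking at the largest $Q$ with $x\in F_Q^l$, we see that $G_l(x)^{q_l}\le2mC_1$.

Now \eqref{FS} with $F_Q=\bigcap_{l\in H}F_Q^l$, followed by H\"older's inequality for sums and for $Y^p$, gives
$$\|W_qU\|_{Y^p}\lessapprox N^{s(\vec q\,)}\Big\|\prod_{l\in H}G_l\prod_{l\notin H}\M f_l\Big\|_{Y^p}\lesssim N^{s(\vec q\,)}.$$
This proves \eqref{Wq}.

\smallskip\noindent\underline{Choice of the exponents.}
Every allowed $\vec q$ has $a_-(\vec q\,)\le a_-(\bar P)$. Since $e_c\le D_c$, it follows that
\begin{equation}\label{cmp}
s(\vec q\,)\le s(\bar P)-\frac{(m-n)d}2\quad\text{if }a_+(\vec q\,)=0\text{ or }a_+(\vec q\,)\le a_+(\bar P)-\frac{m-n}2.
\end{equation}
Our first tuple has $q_l=2$ whenever $p_l>2$. For it, $a_+=0$ and $q\le2/n$.

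If $1/q\le1/\bar p$, our second tuple is the same as the first. Otherwise we increase the $q_l$ with $p_l>2$ until $\sum_H1/q_l=1/\bar p$. This is possible, since the sum is at most $1/\bar p$ when all of them have reached $\bar p_l$. The resulting allowed tuple has
$$a_+=a_-+\frac n2-\frac1{\bar p}\le a_-(\bar P)+\frac n2-\frac1{\bar p}=a_+(\bar P)-\frac{m-n}2.$$
In both cases the second tuple satisfies \eqref{cmp}, and its H\"older exponent $\tilde q$ satisfies $1/\tilde q<1/p+2m\eta$. Lemma \ref{mart}(c) and \eqref{Wq} now give
$$\|S_{2/n}U\|_{Y^p}\le\|S_qU\|_{Y^p}\lessapprox N^{2m\eta d_k+s(\bar P)-(m-n)d/2}.$$
As $s(\bar P)\to s(\vec P)$ when $\eta\to0$, this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} (ii)]
The examples are modelled on the Euclidean ones; compare \cite{MT,Lee}. We first work in one component $V_c$, and write $d$ and $d_k=d+\gamma_k$ for $e_c$ and $D_c$.

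The function $\Phi(x,\xi)=(h_k(x)h_k(\xi))^{1/2}e^{-i\av{x,\xi}}E_k(ix,\xi)$ is bounded and symmetric. By \eqref{ode}, $|\nabla_x\Phi|\lesssim\sum_\lambda|\av{\lambda,x}|^{-1}$. Fix a regular point $z$. By R\"osler and de Jeu \cite[Theorem 1 and the evaluation of $v_e$ after Corollary 2]{RdJ}, $\Phi(Nz,z)$ has a non-zero limit as $N\to\infty$. Hence there is $c\ne0$ such that, for small $\delta$ and $N\ge N(\delta)$,
\begin{equation}\label{asy}
E_k(ix,\xi)=cN^{-\gamma_k/2}e^{i\av{x,\xi}}(1+O(\delta)),\qquad x\in B(Nz,\delta N),\ \xi\in B(z,\delta).
\end{equation}
Also $E_k(ix,\xi)=1+O(\delta)$ for $x\in B(0,\delta)$ and $\xi\in B(z,\delta)$.

Fix a small $\delta$ and put $\zeta=\varphi(2\cdot/\delta)$. Let $f$ be a Schwartz function with $\F f=1$ on $B(z,\delta)$. Let $g_N(y)=e^{i\av{y,z}}\zeta(y/N-z)$. Then $\|g_N\|_t\sim N^{d_k/t}$, and by \eqref{asy}
$$\F g_N(\xi)=c'N^{d+\gamma_k/2}(1+O(\delta))\quad\text{for }|\xi-z|\le\delta/N,\qquad c'\ne0.$$
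For $J\subset\{1,\dots,m\}$, take $f_l=g_N$ if $l\in J$ and $f_l=f$ otherwise. Put
$$a_J=\prod_{l\in J}\zeta(N(\xi_l-z))\prod_{l\notin J}\zeta(\xi_l-z),\qquad a_J'=a_J\,\zeta\Big(N\sum_{l\notin J}(\xi_l-z)\Big).$$
In each row of the following table, $\|\partial^\beta a\|_2\lesssim\Lambda N^{|\beta|}$ for all $\beta$, and $|\T_a\vec f\,|\gtrsim\tau$ on $F$.
$$\begin{array}{c|c|c|c|c}
J&a&\Lambda&F&\tau\\\hline
\{1,\dots,m\}&a_J&N^{-md/2}&B(Nz,\delta N)&1\\
\{l:p_l\ge2\}&a_J'&N^{-(|J|+1)d/2}&B(Nz,\delta N)&N^{-d-(m-|J|)\gamma_k/2}\\
\{l:p_l\ge2\}&a_J&N^{-|J|d/2}&B(0,\delta)&N^{|J|\gamma_k/2}
\end{array}$$
The lower bounds hold because, for fixed $x\in F$, the integrand has constant argument up to $O(\delta)$. In the first two rows this uses $\av{x,\sum\xi_l}=m\av{x,z}+O(\delta)$. The second row is used only if some $p_l<2$. Otherwise $a_-=0$, and the second entry in the definition of $s(\vec P)$ is not the maximum.

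In the three rows, the quotient $\tau\mu_k(F)^{1/p}/(\Lambda\prod\|f_l\|_{p_l})$ is comparable to
$$N^{md/2},\qquad N^{(m-1)d/2+a_-d_k},\qquad N^{a_+d_k},$$
respectively. Choose the best row in each $V_c$, and take tensor products of the symbols, functions and sets. Both $E_k$ and $\mu_k$ factor over the components. The product symbol has $H^s$ norm $\lesssim N^s\prod_c\Lambda_c$, while its operator has weak type norm $\gtrsim N^{s(\vec P)}\prod_c\Lambda_c$. Letting $N\to\infty$ completes the proof.
\end{proof}

\section{Proofs of the Weighted Inequalities}\label{pfB}

For $a$ supported in a fixed ball of $\R^{md}$, \eqref{E} gives
\begin{equation}\label{crude}
|K_a|+|\nabla K_a|\lesssim\|a\|_2\,\Pi^{-1}.
\end{equation}

\begin{lem}\label{ker}
Let $0<t<s$. There is $0<\epsilon<1$ such that, for $a$ supported in a fixed ball with $\|a\|_{H^s}\le1$,
$$|K_a(x,\vec y\,)|\lesssim\Pi^{-1}(1+\bar\rho)^{-\epsilon}(1+\rho)^{-t}.$$
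Moving one variable by $h\le1$ changes $K_a$ by at most $Ch^\epsilon$ times the right side.
\end{lem}

\begin{proof}
Multiply the Euclidean Littlewood--Paley pieces of $a$ by a fixed cutoff. This gives $a=\sum_{M\ge0}a_M$, with $\|a_M\|_2\lesssim2^{-Ms}$ and $\|a_M\|_{C^L}\lesssim2^{M(L+md/2-s)}$. Take the geometric mean of \eqref{DH} and \eqref{crude}, with weight $\vartheta=t/(L-1)$ on \eqref{DH}:
$$|K_{a_M}|\lesssim2^{-M(s-\vartheta(L+md/2))}\,\Pi^{-1}(1+\bar\rho)^{-\vartheta}(1+\rho)^{-t}.$$
For large $L$ this is summable in $M$, which proves the first claim.

The change in $K_a$ is $O(h\Pi^{-1})$ by \eqref{crude}. It also obeys the bound just proved, with any $t'\in(t,s)$ in place of $t$. The geometric mean of these two bounds, with weight $t/t'$ on the latter, gives the second claim after decreasing $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} (i)]
Let $\|\m\|_{(s)}=1$. Since $s>md/2$, Theorem \ref{A} gives the bound $L^2\times\dots\times L^2\to L^{2/m}$. It remains to check the kernel conditions of Theorem \ref{CZ}. Write $V(y,r)=\mu_k(B(y,r))$.

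There is $c>0$ such that, for each $y\ne0$, the roots with $|\av{\lambda,y}|<c|y|$ do not span $\R^d$. They are then all orthogonal to some $z\ne0$, so the other roots have total multiplicity at least $2\kappa$. By \eqref{vol},
\begin{equation}\label{gain}
V(y,\rho)\lesssim(\rho/r)^{d_k-2\kappa}\,V(y,r)\qquad\text{if }r\le\rho\le2|y|.
\end{equation}
Without the restriction $\rho\le2|y|$, this holds with exponent $d_k$. At least one of $x,y_1,\dots,y_m$ has norm at least $\rho/2$, and $V(y_l,\rho)\sim V(x,\rho)$ for all $l$. Therefore
$$\prod_{l=1}^m\big(V(x,2^{-j})V(y_l,2^{-j})\big)^{-1/2}\lesssim V(x,\rho)^{-m}\begin{cases}(2^j\rho)^{md},&2^j\rho\le1,\\(2^j\rho)^{s_*},&2^j\rho>1.\end{cases}$$

Let $K_j$ be the kernel of $\m\Psi(2^{-j}\cdot)$, and fix $t\in(s_*,s)$. Rescaling Lemma \ref{ker}, we get
\begin{equation}\label{Kj}
|K_j|\lesssim V(x,\rho)^{-m}(2^j\bar\rho)^{-\epsilon}\min\{(2^j\rho)^{md},(2^j\rho)^{s_*-t}\}.
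\end{equation}
Moving one variable by $h\le\rho/2$ changes $K_j$ by at most $C(2^jh)^\epsilon$ times the right side. For $2^jh\le1$ this is Lemma \ref{ker}. For $2^jh>1$ it follows from \eqref{Kj} at both points, since $\rho$, $\bar\rho$ and $V(x,\rho)$ change by bounded factors.

Since $\epsilon<md$, summing in $j$ gives both kernel conditions for $K=\sum K_j$. The function $V(x,\rho)^{-m}\rho^\epsilon$ is locally integrable in $\vec y$. By dominated convergence, $K$ therefore represents $\T_\m\vec f(x)$ for $x\notin\bigcap\operatorname{supp}f_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} (ii)]
We use interpolation with change of measure, a device that Kurtz and Wheeden \cite{KW} applied to Fourier multipliers. Let $\|\m\|_{(s_*)}=1$. The pieces in \eqref{dec} satisfy $\|\m^M\|_{(t)}\lesssim2^{M(t-s_*)}$ for each $t\ge0$. Since $a_\pm\le m/2$ and $2\kappa\le\gamma_k$,
$$s(\vec P)\le\frac{(m-1)d+md_k}2\le\Big(m-\frac12\Big)d_k<s_*.$$
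By Theorem \ref{A}, the unweighted norm of $\T_{\m^M}$ is $O(2^{-cM})$ for some $c>0$.

The weights $v_{\vec w}$ and $w_l^{1-p_l'}$ belong to $A^k_\infty$ \cite[Proposition 4.3]{GLMY}. By the reverse H\"older inequality, $(w_l^{1+\delta})_l\in A^k_{\vec P}$ for some $\delta>0$. By (i), the norm of $\T_{\m^M}$ with these weights is $O(2^{\epsilon M})$ for every $\epsilon>0$.

The multilinear Stein--Weiss theorem, valid for $0<p<\infty$ \cite[Theorem 3.1]{COY}, bounds the norm for a geometric mean of weights by the same mean of the norms. So the norm for $\vec w$ is $O(2^{M(\epsilon-c\delta)/(1+\delta)})$. We take $\epsilon<c\delta$ and sum in $M$.
\end{proof}

Both negative results come from one construction of weights.

\begin{lem}\label{test}
Let $0<\theta,\delta<1$ and $z_1\ne0$, and let $z_0\notin(0,\infty)z_1$. There is $\vec w\in A^k_{\vec P}$, locally bounded above and below, and $G$-invariant if $z_0=0$, with the following property. Let $N$ be a large power of $2$, $B_0=B(Nz_0,\delta)$ and $B_1=B(Nz_1,\delta)$. If $\operatorname{Re}K_a\ge A>0$ on $B_0\times B_1\times B_0^{m-1}$, then the norm of $\T_a$ from $\prod L^{p_l}(w_l\,d\mu_k)$ to $L^{p,\infty}(v_{\vec w}\,d\mu_k)$ is $\gtrsim AN^{\theta md_k}$.
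\end{lem}

\begin{proof}
Let $M_{HL}$ be the maximal operator for $\mu_k$ and Euclidean balls. For $z\ne0$ put
$$u^z=\Big(M_{HL}\Big[1+\sum_{N'=2,4,8,\dots}\frac{(N')^{d_k}}{\Omega(N'z)}1_{B(N'z,1)}\Big]\Big)^\theta,$$
and put $u^0=(1+|x|)^{-\theta d_k}\sim(M_{HL}1_{B(0,1)})^\theta$.

The terms of the sum up to $N'$ have total mass $O((N')^{d_k})$. For large $N'$, a ball that meets $B(N'z,1)$ and a given compact set has radius $\gtrsim N'$, and hence measure $\gtrsim(N')^{d_k}$. The same holds for a ball that meets $B(N'z,1)$ and $B(Nz',1)$, where $z'\notin(0,\infty)z$ is fixed. So $u^z$ is locally bounded, and $u^z\lesssim1$ on $B(Nz',1)$ uniformly in $N$. By the Coifman--Rochberg theorem \cite{CR}, whose proof applies to doubling measures, $u^z$ and $u^0$ belong to $A_1^k$.

Let $u_0=u^{z_0}$ and $u_1=u^{z_1}$. If $z_0=0$, replace $u_1$ by $\sum_{\sigma\in G}u_1\circ\sigma$. In all cases,
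\begin{equation}\label{ratio}
\frac{\inf_{B_0}u_0}{\sup_{B_1}u_0}\gtrsim\Big(\frac{N^{d_k}}{\mu_k(B_0)}\Big)^\theta,\qquad\frac{\inf_{B_1}u_1}{\sup_{B_0}u_1}\gtrsim\Big(\frac{N^{d_k}}{\mu_k(B_1)}\Big)^\theta.
\end{equation}

Put $r_0=p$ and $r_l=p_l'$, so that $\sum_{l=0}^m1/r_l=m$. Let $b=m-1/r_1>0$ and $g=u_0u_1^{-1/(br_1)}$. Define $U_1=g^{-b}$, $U_l=g^{1/r_l}$ for $l\ne1$, and $w_l=U_l^{-p_l}$ for $l\ge1$. Then $\prod_{l=0}^mU_l=1$, so $v_{\vec w}=U_0^p$. The expression in \eqref{AP} is
$$\prod_{l=0}^m\av{U_l}_{r_l,B}\le\Big(\frac{\av{u_0}_{1,B}}{\inf_Bu_0}\Big)^b\Big(\frac{\av{u_1}_{1,B}}{\inf_Bu_1}\Big)^{1/r_1}\lesssim1.$$
Thus $\vec w\in A^k_{\vec P}$.

Set $B_l=B_0$ for $l\ge2$. Test $\T_a$ on smooth functions $f_l$ with $0\le f_l\le1_{B_l}$ and $\int f_l\,d\mu_k\ge\mu_k(B_l)/2$. This bounds the norm from below by a multiple of $A\prod_{l=0}^m\mu_k(B_l)^{1/r_l}\inf_{B_l}U_l$. By \eqref{ratio} and $\mu_k(B_l)\gtrsim1$, this is $\gtrsim AN^{\theta md_k}$.
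\end{proof}

\begin{proof}[Proof of Theorem \ref{B} (iii)]
The function $K_\chi(x,\cdot)$ has integral $\chi(0)>0$ and is supported in a set of measure $O(\Omega(x))$. By the Cauchy--Schwarz inequality and the Plancherel formula, $\int\Omega(x)|\chi(\xi)E_k(ix,\xi)|^2h_k(\xi)\,d\xi\gtrsim1$. By \eqref{E}, the integrand has an integrable majorant independent of $x$. So there is a smooth $\zeta\ge0$, compactly supported in the set of regular points, with
\begin{equation}\label{low}
\int\zeta(\xi)|E_k(ix,\xi)|^2d\mu_k(\xi)\gtrsim\Omega(x)^{-1}\qquad\text{for all }x.
\end{equation}

Let $z$ attain the minimum in \eqref{sstar}, so that $\Omega(Nz)\sim N^{2\kappa}$. Put
$$a_N(\vec\xi\,)=N^\kappa E_k(iNz,\xi_1)\prod_{l=1}^m\zeta(\xi_l).$$
By \eqref{E} and repeated use of \eqref{ode} in the variable $\xi_1$, we have $\|a_N\|_{C^L}\lesssim N^L$ for every $L\ge0$. Hence $\|a_N\|_{(s)}\lesssim N^s$.

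By \eqref{low}, $K_{a_N}(0,Nz,0,\dots,0)\gtrsim N^{-\kappa}$. By \eqref{crude}, the real part of $K_{a_N}$ remains $\gtrsim N^{-\kappa}$ when each variable moves by at most a small fixed $\delta$. Apply Lemma \ref{test} with $z_0=0$ and $z_1=z$. The weighted norm of $\T_{a_N}$ is $\gtrsim N^{\theta md_k-\kappa}$. If $s<s_*$ and $\theta$ is close to $1$, this is not $O(N^s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The symbol $e^{-|\xi|^2/2}$ has the kernel $\mathcal H(x,y)=e^{-(|x|^2+|y|^2)/2}E_k(x,y)$; see \cite{Ro}. By \eqref{low}, $\mathcal H(x,x)\gtrsim\Omega(x)^{-1}$. By the gradient bound in \eqref{E}, the same lower bound holds for $\mathcal H(x,y)$ if $|x-y|\le2\delta$ and $\delta$ is small.

For real $x,y$, R\"osler's positive integral representation \cite{Ro} gives $E_k>0$ and $|\nabla_xE_k|\le|y|E_k$. Fix a root $\lambda$ with $k(\lambda)>0$. Taking the inner product of \eqref{ode} with $x$, we get
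$$k(\lambda)\,\mathcal H(x,\sigma_\lambda y)\le(2|x||y|+\gamma_k/2)\,\mathcal H(x,y).$$
(Much more precise bounds of this kind are in \cite{DH3}.)

Choose a regular $z_0$ with $\av{\lambda,z_0}<0$, and let $z_1=\sigma_\lambda z_0$. The symbol $\m=i\av{\lambda,\xi_1}e^{-|\vec\xi\,|^2/2}$ has the kernel $\av{\lambda,y_1-x}\prod_l\mathcal H(x,y_l)$. On $B_0\times B_1\times B_0^{m-1}$ this is $\gtrsim N\cdot N^{-2}\cdot N^{-m\gamma_k}$. By Lemma \ref{test}, the weighted norm of $\T_\m$ is $\gtrsim N^{\theta md_k-m\gamma_k-1}$ for all large dyadic $N$. Since $md\ge2$, the exponent is positive for $\theta$ close to $1$. The weight cannot be $G$-invariant, by Theorem \ref{B}(i).
\end{proof}

\end{document}
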